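\documentclass[leqno,twoside,10pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Elastodynamics under determinant constraints]
{Global dissipative solutions of elastodynamics\\ under the physical determinant constraints,\\ and their thin plate limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global dissipative measure-valued solutions of three-dimensional
elastodynamics, for incompressible materials and for stored energies which blow up
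as $\det\nabla y\to0$, and we prove their weak-strong uniqueness. On thin plates,
these solutions converge to motions of the nonlinear membrane model and of the von
K\'arm\'an model, in the respective regimes.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The theory of measure-valued solutions in nonlinear elastodynamics has relied on
growth conditions which rule out the constraints $\det\nabla y>0$ and
$\det\nabla y=1$. This paper establishes existence and weak-strong uniqueness under
either constraint, and derives two-dimensional equations of motion from the resulting
solutions.

\subsection{Elastic energy and the equations of motion}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, clamped on a relatively open
set $\Gamma\subset\partial\Omega$, which may be empty or equal to $\partial\Omega$.
Given a force $f\in L^\infty(0,T;L^2(\Omega,\R^3))$, we study:
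\begin{equation}\label{eq}
\begin{split}
&\ddot y=\dv S+f,\qquad S=DW(\nabla y)-p\cof\nabla y,\qquad \nabla y\in\mathcal M,\\
&y=y_0\ \mbox{ on }\Gamma,\qquad Sn=0\ \mbox{ on }\partial\Omega\setminus\Gamma,
\qquad (y,\dot y)_{|t=0}=(y_0,y_1).
\end{split}
\end{equation}
In the \emph{compressible} case $\mathcal M=\R^{3\times3}_+=\{\det F>0\}$ and $p=0$.
In the \emph{incompressible} case $\mathcal M=\{\det F=1\}$ and $p$ is the unknown
pressure. We write $\tau(F)=DW(F)F^T$ for the Kirchhoff stress, and always assume that
$W:\R^{3\times3}_+\to[0,\infty)$ satisfies:
\begin{itemize}
\item[(i)] \emph{(objectivity)} $W(RF)=W(F)$ for $R\in SO(3)$.
\item[(ii)] \emph{(smoothness)} $W$ is of class $\mathcal C^3$.
\item[(iii)] \emph{(coercivity)} $W(F)\ge c|F|^2-C$, and $W(F)\to\infty$ as $\det F\to0$.
\item[(iv)] \emph{(Ball's condition)} $|\tau(F)|\le C_0(1+W(F))$.
\end{itemize}
Some statements will use one of two further conditions:
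\begin{itemize}
\item[(v)] \emph{(single well)} $W=0$ on $SO(3)$ and $W(F)\ge c\dist^2(F,SO(3))$.
\item[(vi)] \emph{(polyconvexity)} $W(F)=c|F|^2+P(F,\cof F,\det F)$, where $c>0$ and $P$ is
convex on $\R^{3\times3}\times\R^{3\times3}\times(0,\infty)$ and $\mathcal C^3$ near the
points $(F,\cof F,\det F)$. In the compressible case, also $W(F)/\det F\to\infty$ as
$\det F\to\infty$.
\end{itemize}
All six conditions hold for the neo-Hookean and Mooney-Rivlin energies:
$$W(F)=a(|F|^2-3)+b(|\cof F|^2-3)+k((\det F)^2-1)-(2a+4b+2k)\log\det F,$$
where $a,k>0$ and $b\ge0$. In the incompressible case $k=0$ is allowed.

\subsection{Notation}
We use the Frobenius product $F_1:F_2$ and its norm. The upper left $2\times2$ block of
$F$ is $F''$, and $x=(x',x_3)$. Averages are denoted by $\fint$, and $\langle\nu,g\rangle$
is the integral of $g(V,F)$ against a probability measure $\nu$. We put:
$$e(V,F)=\tfrac12|V|^2+W(F),\qquad \Psi(F,\bar F)=\min\{|F-\bar F|^2,1\}\,(1+W(F)).$$
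By (iv), $|V\otimes V-\tau(F)|\le K(1+e(V,F))$ with $K=C_0+2$. For $\bar F$ in a compact
subset of $\mathcal M$, condition (iii) gives:
\begin{equation}\label{psi}
|F-\bar F|^2\le C\Psi,\qquad 1+W(F)\le C(1+\Psi).
\end{equation}
Moreover, a function of $F\in\mathcal M$ which is $O(|F-\bar F|^2)$ near $\bar F$ and
$O(1+W(F))$ everywhere, is $O(\Psi)$. When $\bar F$ and $\bar p$ are given, we write:
$$\bar S=DW(\bar F)-\bar p\cof\bar F,\qquad W(F|\bar F)=W(F)-W(\bar F)-\bar S:(F-\bar F).$$

\subsection{Dissipative solutions and the inner variations}
The initial deformation $y_0\in W^{1,2}(\Omega,\R^3)$ is assumed continuous and injective
on $\bar\Omega$, with $\nabla y_0\in\mathcal M$ a.e. and $W(\nabla y_0)\in L^1$. We also require
that $y=y_0$ obeys the change of variables formula, which is automatic if $y_0\in W^{1,3}$:
\begin{equation}\label{fill}
\int_\Omega g(y)\det\nabla y~\mathrm dx=\int_{y_0(\Omega)}g~\mathrm dz\qquad\forall g\in\mathcal C_c(\R^3).
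\end{equation}
Let $\mathcal A$ consist of those $y\in W^{1,2}(\Omega,\R^3)$ for which $\nabla y\in\mathcal M$ a.e.,
$W(\nabla y)\in L^1$ and $y=y_0$ on $\Gamma$. When $\Gamma=\partial\Omega$, we include
(\ref{fill}) in this definition, so that the body fills its container without cavities.

Let $\mathcal V$ be the separable Banach space of fields $\phi\in\mathcal C^1(\R^3,\R^3)$ such that
$\phi,\nabla\phi\to0$ at infinity, $\phi=0$ on $y_0(\Gamma)$ and, in the incompressible case,
$\dv\phi=0$. The initial velocity $y_1$ is taken in the $L^2$ closure of
$\{\phi\circ y_0;~\phi\in\mathcal V\}$. In the compressible case this is all of $L^2$.

The energy controls neither $DW(\nabla y)$ nor $p$. However, if (\ref{eq}) is multiplied by
$\phi(t,y)$ with $\phi(t,\cdot)\in\mathcal V$, then the pressure drops out and only
$\tau(\nabla y)$ remains. This suggests the following definition.

\begin{definition}\label{def}
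A triple $(y,\nu,D)$ is a \emph{generalized motion} if there exist
$y_k\in L^\infty(0,T;W^{1,2})\cap W^{1,\infty}(0,T;L^2)$, with $y_k(t)\in\mathcal A$ for a.e. $t$,
such that $y_k\to y$ in $\mathcal C([0,T];L^2)$, the pairs $(\dot y_k,\nabla y_k)$ generate the
Young measure $\nu=\nu_{t,x}$, and:
$$\fint_\Omega e(\dot y_k,\nabla y_k)\ \overset{*}{\rightharpoonup}\ I(t):=\fint_\Omega\langle\nu,e\rangle+D(t)
\qquad\mbox{in }L^\infty(0,T).$$
It is a \emph{dissipative solution} of (\ref{eq}) if $y(0)=y_0$, if:
\begin{equation}\label{en}
I(t)\le\fint_\Omega e(y_1,\nabla y_0)+\int_0^t\fint_\Omega f\cdot\dot y\qquad\mbox{for a.e. }t,
\end{equation}
and if for all $\phi\in\mathcal C^1([0,T];\mathcal V)$ with $\phi(T)=0$:
\begin{equation}\label{mom}
\begin{split}
\Big|\int_0^T\fint_\Omega\dot y\cdot\partial_t\phi(t,y)&+\langle\nu,V\otimes V-\tau(F)\rangle:\nabla\phi(t,y)+f\cdot\phi(t,y)\\
&+\fint_\Omega y_1\cdot\phi(0,y_0)\Big|\le K\int_0^TD(t)\|\nabla\phi(t)\|_{L^\infty}~\mathrm dt.
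\end{split}
\end{equation}
\end{definition}

Since $e$ has compact sublevel sets in $\R^3\times\mathcal M$, the $\nu_{t,x}$ are probability
measures on that set. Their barycenter is $(\dot y,\nabla y)$, and the concentration defect $D$
is nonnegative. Ordinary weak solutions obeying the energy inequality correspond to
$\nu=\delta_{(\dot y,\nabla y)}$ and $D=0$.

We measure the distance from a solution to given smooth fields $(\bar y,\bar F)$ by:
$$\mathcal F(t)=\fint_\Omega\Big(\big\langle\nu,|V-\dot{\bar y}|^2+\Psi(F,\bar F)\big\rangle+|y-\bar y|^2\Big)+D(t).$$
The same expression at $t=0$, with $\nu=\delta_{(y_1,\nabla y_0)}$ and $D=0$, is called $\mathcal F_0$.

\subsection{The limiting equations}
For a bounded domain $\omega\subset\R^2$, consider the plates
$\Omega^h=\omega\times(-\frac h2,\frac h2)$, clamped on
$\Gamma^h=\partial\omega\times(-\frac h2,\frac h2)$.

A smooth family of embeddings $\bar y(t):\bar\omega\to\R^3$, independent of $t$ on
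$\partial\omega$, is a \emph{taut membrane motion} if there are smooth $\bar b$ and $\bar p$
(with $\bar p=0$ in the compressible case) such that
$\bar F=[\partial_1\bar y,\partial_2\bar y,\bar b]\in\mathcal M$ and:
\begin{equation}\label{taut}
\ddot{\bar y}=\dv\bar S+f,\qquad \bar Se_3=0,\qquad W(F|\bar F)\ge c\,\Psi(F,\bar F)\quad\forall F\in\mathcal M.
\end{equation}
Thus $\ddot{\bar y}=\dv DW_0(\nabla\bar y)+f$, where the membrane density $W_0$ is the minimum of $W$
over the third column. The inequality in (\ref{taut}) keeps $\nabla\bar y$ in the range where $W_0$ lies strictly
above its tangent plane.

Under (v), let $\mathcal L_3=D^2W(\Id)$. Let $\mathcal L_2$ be the symmetric operator such that
$\mathcal L_2X:X$ is the minimum of $\mathcal L_3F:F$ over all $F$ with $F''=X$ and, in the
incompressible case, with $\Tr F=0$. The von K\'arm\'an equations of motion are:
\begin{equation}\label{vK}
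\begin{split}
&\partial_t^2v+\tfrac1{12}\dv\dv\mathcal L_2\nabla^2v-\dv(N\nabla v)=f,\qquad\dv N=0,\\
&\mbox{where }\ N=\mathcal L_2\big(\sym\nabla w+\tfrac12\nabla v\otimes\nabla v\big).
\end{split}
\end{equation}

\subsection{The main results}
Existence requires no convexity and no smallness.

\begin{theorem}\label{thA}
For all $T>0$ and all $y_0,y_1,f$ as above, problem (\ref{eq}) has a dissipative solution, generated by
injective deformations. If $W(F)\ge c|F|^q-C$ for some $q>3$, then for a.e. $t$ the map
$y(t)$ is injective a.e. and satisfies $\nabla y(t)\in\mathcal M$ a.e.
\end{theorem}

\begin{theorem}\label{thB}
Let $\partial\Omega$ be smooth and connected. Let $(\bar y,\bar p)$ be a smooth solution of the
equations and boundary conditions (\ref{eq}) on $[0,T]\times\bar\Omega$, such that each $\bar y(t)$ is an
embedding, and put $\bar F=\nabla\bar y$. Assume one of the following:
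\begin{itemize}
\item[(a)] $\Gamma=\partial\Omega$ and (vi) holds.
\item[(b)] Condition (v) holds, and $|\bar F-\bar R(t)|+|\bar p|\le\epsilon_0$ for some rotations $\bar R(t)$,
where $\epsilon_0>0$ depends only on $\Omega$ and $W$.
\end{itemize}
Then every dissipative solution with the same force and with $y_0=\bar y(0)$ on $\Gamma$ satisfies
$\mathcal F(t)\le C\mathcal F_0$ for a.e. $t$. In particular, if the initial data agree, then $y=\bar y$,
$\nu=\delta_{(\dot{\bar y},\nabla\bar y)}$ and $D=0$.
\end{theorem}

\begin{theorem}\label{thC}
Let $\omega$ be smooth and let $\bar y$ be a taut membrane motion with force $f(t,x')$.
Let $(y^h,\nu^h,D^h)$ be dissipative solutions on $\Omega^h$ with that force, and with
$|y_0^h(x)-\bar y(0,x')|\le Ch$ on $\Gamma^h$. Then, for all small $h$ and a.e. $t\in(0,T)$:
$$\mathcal F^h(t)\le C(\mathcal F^h_0+h),$$
where $C$ is independent of $h$.
\end{theorem}

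\begin{theorem}\label{thD}
Assume (v), let $\omega$ be Lipschitz and $f\in L^\infty(0,T;L^2(\omega))$. Let $(y^h,\nu^h,D^h)$
be dissipative solutions on $(0,T/h)\times\Omega^h$ with forces $h^3f(ht,x')e_3$. Suppose that
$y_0^h(x)=x$ on $\Gamma^h$ and $\fint e(y_1^h,\nabla y_0^h)\le Ch^4$. Define:
$$v^h(t,x')=\frac1h\fint y_3^h(t/h,x)~\mathrm dx_3,\qquad
w^h(t,x')=\frac1{h^2}\fint\big((y^h)'(t/h,x)-x'\big)~\mathrm dx_3.$$
Then, along a subsequence:
\begin{itemize}
\item[(1)] $v^h\to v$ in $L^\infty(0,T;W^{1,2})$, where $v\in L^\infty(0,T;W_0^{2,2})\cap W^{1,\infty}(0,T;L^2)$.
\item[(2)] $w^h\overset*\rightharpoonup w$ in $L^\infty(0,T;W_0^{1,2})$.
\item[(3)] $(w,v)$ is a weak solution of (\ref{vK}). Its initial data are $v(0)=\lim v^h(0)$ and the
weak $L^2$ limit $v_1$ of $h^{-2}\fint y_1^h\cdot e_3~\mathrm dx_3$.
\end{itemize}
\end{theorem}

By Theorem \ref{thA}, the solutions in the last two theorems exist on the whole time interval.
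We do not prove that (\ref{eq}) has global solutions with $\nu$ a Dirac mass and $D=0$. Also,
(\ref{mom}) selects no contact law after a self-collision, which is why $\bar y$ is assumed
to be an embedding.

\subsection{Relation to other works}
Our starting point is the paper of Lewicka and Li \cite{LL}. There, equilibria of incompressible
plates are defined by varying the deformed configuration along flows of divergence-free fields,
and the limiting equations are obtained by testing with such fields. This builds on the work of
Ball \cite{Ball} and of Mora and Scardia \cite{MS} in the compressible case. Here the flows
produce the approximate motions, a field of the same kind carries the smooth solution into the
relative energy, and other such fields identify the plate equations.

Demoulini, Stuart and Tzavaras proved existence \cite{DST1} and weak-strong uniqueness \cite{DST2} of
measure-valued solutions for polyconvex energies. Koumatos and Spirito \cite{KS} extended the
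uniqueness to quasiconvex energies through a G\aa rding inequality. In these works $W$ is finite on
all matrices and has polynomial growth, so neither constraint can be imposed. Positive Jacobians
have been obtained for a radial approximation scheme \cite{MT}, and for models with second gradients
\cite{BKS}. Eulerian formulations with a convex entropy \cite{Wa}, and existence theories for such
conservation laws \cite{EL}, involve neither a deformation map nor a free boundary. To our
knowledge, Theorems \ref{thA} and \ref{thB} are the first results of their kind for general
three-dimensional motions and general stored energies under the determinant constraints.
Smooth solutions as in Theorem \ref{thB} exist for short times; see \cite{DH,HR}.

The relative energy method goes back to Dafermos \cite{Da}. Its use with concentration defects
follows \cite{BDS,FGSW}. Galerkin approximation of the Eulerian velocity is customary for
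inhomogeneous fluids \cite{Li}.

Abels, Mora and M\"uller \cite{AMM1} derived (\ref{vK}) for compressible plates, assuming that $DW$
grows linearly and that three-dimensional weak solutions exist. They constructed smooth solutions for
suitably prepared periodic data in \cite{AMM2}. Theorem \ref{thD} removes both assumptions and
admits incompressibility. Its compactness step is adapted from \cite{FJM2,AMM1}. The static membrane
theory was derived in \cite{LDR}, and in \cite{CD} for incompressible materials. We know of no
earlier derivation of its dynamics.

\medskip

We close with the incompressible neo-Hookean material $W=\frac12(|F|^2-3)-\log\det F$. The inequality
in (\ref{taut}) then holds whenever both principal tensions are positive, in agreement with
\cite{Pi}. Indeed, let $\lambda_1\ge\lambda_2$ be the singular values of $\nabla\bar y$, and assume
$\lambda_2>\lambda_3:=(\lambda_1\lambda_2)^{-1}$. Take $\bar b$ to be $\lambda_3$ times the unit normal, and
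$\bar p=\lambda_3^2-1$. Then $\bar S=\bar F-\lambda_3^2\cof\bar F$ and $\bar Se_3=0$.

For $q$ slightly larger than $\lambda_3^2$, the numbers $s_i=\lambda_i-q/\lambda_i$ satisfy $s_1\ge s_2\ge|s_3|$.
Let $F\in\mathcal M$ have singular values $\mu_1\ge\mu_2\ge\mu_3$. The signed von Neumann inequality
\cite{DM} gives $(\bar F-q\cof\bar F):F\le\sum s_i\mu_i$. Since $\prod\mu_i/\lambda_i=1$, it follows that:
$$\tfrac12|F-\bar F|^2+q\cof\bar F:(F-\bar F)\ge\sum_i\Big(\tfrac12(\mu_i-\lambda_i)^2+q\big(\tfrac{\mu_i}{\lambda_i}-1\big)\Big)\ge0.$$
Therefore $W(F|\bar F)\ge\frac12(1-\lambda_3^2/q)|F-\bar F|^2\ge c\Psi$.

\section{Inner variations and existence of solutions}

The first lemma is a time-dependent version of \cite[Lemma 2.1 and Theorem 2.3]{LL}.

\begin{lemma}\label{flow}
Let $\Phi_t$ be the flow of $u\in\mathcal C([0,T];\mathcal V)$, and let $y(t)=\Phi_t\circ y_0$. Then
$y(t)\in\mathcal A$ is injective, and:
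\begin{equation}\label{dW}
\frac{\mathrm d}{\mathrm dt}\fint_\Omega W(\nabla y)=\fint_\Omega\tau(\nabla y):\nabla u(t,y).
\end{equation}
The map $u\mapsto\tau(\nabla y)\in\mathcal C([0,T];L^1)$ is continuous, and bounded on bounded sets.
\end{lemma}
\begin{proof}
Each $\Phi_t$ is an orientation preserving $\mathcal C^1$ diffeomorphism which fixes $y_0(\Gamma)$
pointwise. It preserves volume if $\dv u=0$. If $\Gamma=\partial\Omega$, no trajectory crosses
$\partial(y_0(\Omega))$. Hence $\Phi_t$ maps $y_0(\Omega)$ onto itself, and (\ref{fill}) holds.

For a.e. $x$ we have $\partial_t\nabla y=\nabla u(t,y)\nabla y$, so that
$\partial_tW(\nabla y)=\tau(\nabla y):\nabla u(t,y)$. By (iv) and Gronwall's inequality:
$$1+W(\nabla y(t,x))\le\exp\Big(C_0\int_0^t\|\nabla u\|_{L^\infty}\Big)\big(1+W(\nabla y_0(x))\big).$$
The remaining claims follow by dominated convergence.
\end{proof}

\begin{lemma}\label{lsc}
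Let $y_k$ generate the generalized motion $(y,\nu,D)$. Let $g(t,x,z,V,F)$ be a Carath\'eodory function with
$g\ge\lambda(t)e(V,F)-C$, where $\lambda\in L^\infty(0,T)$. Then:
$$\liminf_{k\to\infty}\int_0^T\fint_\Omega g(t,x,y_k,\dot y_k,\nabla y_k)\ge
\int_0^T\fint_\Omega\langle\nu,g(t,x,y,\cdot)\rangle+\int_0^T\lambda D.$$
If $|g-\lambda e|\le C(1+|V|+|F|)$, then the limit exists and equality holds.
\end{lemma}
\begin{proof}
For $\lambda e$, equality is the definition of $D$. The function $g-\lambda e$ is bounded below in the
first case, and equi-integrable along the sequence in the second. Both claims thus follow from the
fundamental theorem on Young measures \cite{Mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
{\bf 1.} Let $\{\phi_i\}$ be a dense sequence in $\mathcal V$. For $c:[0,T]\to\R^k$, put
$u=\sum_{i\le k}c_i(t)\phi_i$, and let $y$ be as in Lemma \ref{flow}. We seek $c$ such that:
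\begin{equation}\label{gal}
\frac1k\dot c_i+\fint_\Omega\ddot y\cdot\phi_i(y)+\tau(\nabla y):\nabla\phi_i(y)=\fint_\Omega f\cdot\phi_i(y),
\qquad i=1,\dots,k.
\end{equation}
By the assumption on $y_1$, we may choose the initial values so that $u(0)\circ y_0\to y_1$ in $L^2$
and $|c(0)|^2/k\to0$ as $k\to\infty$.

Since $\ddot y=(\partial_tu+(\nabla u)u)(t,y)$, system (\ref{gal}) has the form
$(\frac1k\Id+M)\dot c=b$, where $M_{ij}=\fint\phi_i(y)\cdot\phi_j(y)$ is positive semidefinite.
Both $M(t)$ and $b(t)$ depend only on $c_{|[0,t]}$. By Lemma \ref{flow}, they depend continuously on $c$ in
the uniform norm, and are bounded on bounded sets. Schauder's theorem gives a Lipschitz
solution on a short interval, whose length depends only on a bound for $|c|$.

Multiplying (\ref{gal}) by $c_i$, summing, and using (\ref{dW}), we obtain:
\begin{equation}\label{galen}
\frac{\mathrm d}{\mathrm dt}\Big(\frac{|c|^2}{2k}+\fint_\Omega e(\dot y,\nabla y)\Big)=\fint_\Omega f\cdot\dot y.
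\end{equation}
The quantity in parentheses is therefore bounded on $[0,T]$, uniformly in $k$. In particular, the solution
extends to $[0,T]$. We call the resulting motion $y_k$.

\medskip

{\bf 2.} The $y_k$ are bounded in $L^\infty(0,T;W^{1,2})\cap W^{1,\infty}(0,T;L^2)$. A subsequence
generates a generalized motion $(y,\nu,D)$ with $y(0)=y_0$, and (\ref{galen}) yields (\ref{en}).

Let $\phi=\sum_{i\le j}\alpha_i(t)\phi_i$, with $\alpha\in\mathcal C^1$ and $\alpha(T)=0$. For $k\ge j$,
multiply (\ref{gal}) by $\alpha_i$ and integrate by parts in time:
\begin{equation*}
\begin{split}
\int_0^T\fint_\Omega\dot y_k\cdot\partial_t\phi(t,y_k)&+\big(\dot y_k\otimes\dot y_k-\tau(\nabla y_k)\big):\nabla\phi(t,y_k)+f\cdot\phi(t,y_k)\\
&+\fint_\Omega\dot y_k(0)\cdot\phi(0,y_0)=\frac1k\int_0^T\dot c\cdot\alpha.
\end{split}
\end{equation*}
After one more integration by parts, the right hand side is $O(k^{-1/2})$. The terms not involving
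$\nabla\phi$ converge to their natural limits. To the remaining term we apply Lemma \ref{lsc}, with
$g=\pm(V\otimes V-\tau(F)):\nabla\phi(t,z)$ and $\lambda=-K\|\nabla\phi(t)\|_{L^\infty}$.
This gives (\ref{mom}) for such $\phi$, and then for all $\phi$ by density.

\medskip

{\bf 3.} Let $W\ge c|F|^q-C$ with $q>3$. Then $y_k(t)\rightharpoonup y(t)$ in $W^{1,q}$ for each $t$.
Weak continuity and equi-integrability of the determinants give
$\det\nabla y=\langle\nu,\det F\rangle$, so $\nabla y\in\mathcal M$ a.e. The inequality
$\int\det\nabla y_k\le|y_k(\Omega)|$ is preserved by weak convergence in $W^{1,q}$, and together with
$\det\nabla y>0$ it implies injectivity almost everywhere \cite{CN}.
\end{proof}

\section{The relative energy inequality}

The usual relative energy argument tests the equation with $\dot{\bar y}(t,x)$, which
(\ref{mom}) does not permit. We test instead with the Eulerian velocity of $\bar y$, evaluated at $y(t,x)$,
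while still comparing the two deformation gradients at the same material point.

\begin{lemma}\label{ext}
Let $U\subset\R^3$ be a bounded domain with smooth connected boundary. Let $Y(t):\bar U\to\R^3$, $t\in[0,T]$, be
a smooth family of embeddings with $\nabla Y\in\mathcal M$. Then there is
$\phi\in\mathcal C_c^\infty([0,T]\times\R^3,\R^3)$ with $\phi(t,Y)=\dot Y$, and with $\dv\phi=0$ in the
incompressible case.
\end{lemma}
\begin{proof}
In the compressible case we extend $\dot Y\circ Y^{-1}$ arbitrarily. Otherwise,
$X=(\nabla Y)^{-1}\dot Y$ is divergence-free in $U$ by the Piola identity. As $\partial U$ is connected,
$X=\curl a$, where $a$ depends linearly and continuously on $X$ in all Sobolev norms \cite{ABDG}.
Thus $a$ is smooth on $[0,T]\times\bar U$. The field $A=((\nabla Y)^{-T}a)\circ Y^{-1}$ satisfies
$\curl A=\dot Y\circ Y^{-1}$. We extend $A$ smoothly with compact support, and put $\phi=\curl A$.
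\end{proof}

Let $\bar y$ be the smooth solution in Theorem \ref{thB}, and let $\phi$ be given by Lemma \ref{ext} with $Y=\bar y$.
Then $\phi\in\mathcal C^1([0,T];\mathcal V)$ and:
\begin{equation}\label{jet}
\phi(t,\bar y)=\dot{\bar y},\qquad\nabla\phi(t,\bar y)\bar F=\dot{\bar F}.
\end{equation}
In particular $|\phi(t,y)-\dot{\bar y}|\le C|y-\bar y|$. Define:
$$\mathcal R(t)=\fint_\Omega\big\langle\nu,\tfrac12|V-\phi(t,y)|^2+W(F|\bar F)\big\rangle+D(t).$$

\begin{lemma}\label{rel}
Every dissipative solution as in Theorem \ref{thB} satisfies, for a.e. $t$:
\begin{equation}\label{relineq}
\mathcal R(t)+\fint_\Omega|y(t)-\bar y(t)|^2\le C\mathcal F_0+C\int_0^t\mathcal F.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} Unless indicated otherwise, $\phi$ and its derivatives are evaluated at $(t,y)$. The boundary
conditions allow us to integrate by parts, so that:
\begin{equation}\label{split}
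\mathcal R=I-\fint\dot y\cdot\phi+\frac12\fint|\phi|^2-\fint W(\bar F)+\fint\dv\bar S\cdot(y-\bar y).
\end{equation}
We estimate the increment of the first term on $(0,t)$ by (\ref{en}). For the second term we use
(\ref{mom}), with $\phi$ multiplied by approximations of the characteristic function of $[0,t]$.
The third term has derivative $\fint\phi\cdot(\partial_t\phi+(\nabla\phi)\dot y)$.

Since $\bar p\cof\bar F:\dot{\bar F}=0$, the fourth term has derivative
$-\fint\bar S:\dot{\bar F}=\fint\dv\bar S\cdot\dot{\bar y}$. Together, the last two terms have derivative:
\begin{equation}\label{last}
\begin{split}
&\fint\dv\bar S\cdot\dot y-\dot{\bar S}:(\nabla y-\bar F)\\
&\qquad=\fint(\ddot{\bar y}-f)\cdot(\dot y-\phi)-\big(\bar S(\nabla y)^T\big):\nabla\phi-\dot{\bar S}:(\nabla y-\bar F).
\end{split}
\end{equation}
Here we integrated $\dv\bar S\cdot\phi(t,y)$ by parts, using $\phi(t,y)=0$ on $\Gamma$.

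Put $a=\partial_t\phi+(\nabla\phi)\phi$, so that $a(t,\bar y)=\ddot{\bar y}$. When all contributions are added, the force
cancels. The initial value of (\ref{split}) is at most $C\mathcal F_0$, because $|W(F|\bar F)|\le C\Psi$.
We arrive at:
$$\mathcal R(t)\le C\mathcal F_0+C\int_0^tD+\int_0^t\fint_\Omega\langle\nu,r_1+r_2\rangle,$$
where:
\begin{equation*}
\begin{split}
r_1&=(V-\phi)\cdot\big(a(t,\bar y)-a(t,y)\big)-(V-\phi)\otimes(V-\phi):\nabla\phi,\\
r_2&=\big(\tau(F)-\bar SF^T\big):\nabla\phi-\dot{\bar S}:(F-\bar F).
\end{split}
\end{equation*}
Clearly $|r_1|\le C(|V-\dot{\bar y}|^2+|y-\bar y|^2)$.

\medskip

{\bf 2.} Let $\mathbb A=D^2(W-\bar p\det)(\bar F)$. Taylor's formula near $\bar F$, and (iv) away from $\bar F$, give
for all $F\in\mathcal M$:
$$\tau(F)-\bar p\,\Id-\bar SF^T=\big(\mathbb A(F-\bar F)\big)\bar F^T+O(\Psi).$$
In both cases $\bar p\dv\phi=0$. Replacing $\nabla\phi(t,y)$ by $\nabla\phi(t,\bar y)$ in the linear term
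costs $C|F-\bar F||y-\bar y|$. By (\ref{jet}) and the symmetry of $\mathbb A$, it follows that:
$$r_2=\big(\mathbb A\dot{\bar F}-\dot{\bar S}\big):(F-\bar F)+O(\Psi+|y-\bar y|^2).$$
Now $\mathbb A\dot{\bar F}-\dot{\bar S}=\dot{\bar p}\cof\bar F$. This vanishes in the compressible case. In the
incompressible case, $\det F=\det\bar F$ implies $\cof\bar F:(F-\bar F)=O(\Psi)$. Hence
$|r_2|\le C(\Psi+|y-\bar y|^2)$.

Finally, $\frac{\mathrm d}{\mathrm dt}\fint|y-\bar y|^2\le\mathcal F$, and (\ref{relineq}) follows.
\end{proof}

\section{Two coercivity estimates and weak-strong uniqueness}

\begin{lemma}\label{gard}
Under either of the assumptions (a), (b) in Theorem \ref{thB}:
$$c\fint_\Omega\Psi(\nabla y,\bar F)\le\fint_\Omega W(\nabla y|\bar F)+C\fint_\Omega|y-\bar y|^2
\qquad\forall y\in\mathcal A,\quad\forall t\in[0,T].$$
\end{lemma}
\begin{proof}
Write $F=\nabla y$ and $u=y-\bar y(t)$.

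\medskip

{\bf 1.} Assume (a). Put $d=\det F$ and $\Xi=(F,\cof F,d)$, define $\bar d,\bar\Xi$ likewise, and let:
$$B=c|F-\bar F|^2+P(\Xi)-P(\bar\Xi)-DP(\bar\Xi)(\Xi-\bar\Xi)\ge c|F-\bar F|^2.$$
We also have $B\ge W(F)-C(1+|F|^2+d)$. By the growth condition in (vi), or by $d=1$, this gives
$1+W(F)\le C(1+B)$. Consequently $\Psi\le CB$.

Let $\bar H$ and $\bar P_d$ be the derivatives of $P$ at $\bar\Xi$ in its second and third arguments, and
let $g=\bar P_d-\bar p$. Since the cofactor is quadratic:
\begin{equation}\label{null}
W(F|\bar F)=B+\bar H:\cof\nabla u+g\,\big(d-\bar d-\cof\bar F:\nabla u\big).
\end{equation}
The entries of $\cof\nabla u$ are $2\times2$ Jacobians of $u\in W_0^{1,2}$. Integration by parts therefore gives
$|\int\bar H:\cof\nabla u|\le C\int|u||\nabla u|$.

For the last term in (\ref{null}), write $g=\hat g(\bar y)$ with $\hat g\in\mathcal C^2_c(\R^3)$, bounded in $\mathcal C^2$
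uniformly in $t$. We have $\bar y(t,\Omega)=y_0(\Omega)$, so (\ref{fill}) yields
$\int\hat g(y)d=\int\hat g(\bar y)\bar d$. By the Piola identity,
$-\int g\cof\bar F:\nabla u=\int\bar d\,\nabla\hat g(\bar y)\cdot u$. The integral of that term thus equals:
$$\int_\Omega\big(\hat g(\bar y)-\hat g(y)\big)(d-\bar d)+\int_\Omega\bar d\,\big(\hat g(\bar y)-\hat g(y)+\nabla\hat g(\bar y)\cdot u\big).$$
The second integrand is $O(|u|^2)$. The first is bounded by $C\min\{|u|,1\}|d-\bar d|$, and it vanishes in
the incompressible case. In the compressible case, given $\epsilon>0$, choose $M$ so large that $|d-\bar d|\le\epsilon\Psi$ whenever $d>M$.
For $d\le M$ we have $|d-\bar d|\le C_M\Psi^{1/2}$. So the last two terms of (\ref{null}) contribute at most
$C\epsilon\int\Psi+C_\epsilon\int|u|^2$ in absolute value, and the claim follows.

\medskip

{\bf 2.} Assume (b). Consider the polar decomposition $H=F\bar F^{-1}=Q(\Id+X)$, so that
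$|X|=\dist(H,SO(3))$. The matrix $\bar\tau=\bar S\bar F^T$ is symmetric by (i), and $|\bar\tau|\le C\epsilon_0$. We have:
$$W(F|\bar F)=\Lambda-\bar\tau:(Q-\Id)(\Id+X),\qquad\Lambda=W(\bar F+X\bar F)-W(\bar F)-\bar\tau:X.$$
Since $\sym(Q-\Id)=-\frac12(Q-\Id)^T(Q-\Id)$ and $|X|+|Q-\Id|\le3|H-\Id|$, it follows that:
\begin{equation}\label{Lam}
W(F|\bar F)\ge\Lambda-C\epsilon_0|H-\Id|^2.
\end{equation}
Fix a small $r_0>0$, and let $\epsilon_0$ be small relative to $r_0$. If $|X|\le r_0$, then:
$$\Lambda=\tfrac12D^2W(\bar F)(X\bar F,X\bar F)+\bar p\Tr X+O(|X|^3)\ge c|X|^2.$$
We used here (v), the symmetry of $X$, and the fact that $\Tr X=O(|X|^2)$ in the incompressible case.
If $|X|>r_0$, then $\dist(F,SO(3))\ge|X|/2$, so that (v) gives $\Lambda\ge c(1+|X|^2+W(F))$. In either case:
\begin{equation}\label{Lam2}
\Lambda\ge c|X|^2,\qquad\Psi\le C\big(\Lambda+|H-\Id|^2\big).
\end{equation}

\medskip

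{\bf 3.} For $\epsilon_0$ small, $\bar y(t)$ is bi-Lipschitz with constant $2$. The rigidity estimate of
\cite{FJM1} states that $\|\nabla z-Q_0\|_{L^2}\le C\|\dist(\nabla z,SO(3))\|_{L^2}$ for a constant rotation $Q_0$,
with $C$ uniform over uniformly bi-Lipschitz equivalent domains. Applying it to $z=y\circ\bar y^{-1}$, we get
$\int|H-Q_0|^2\le C\int|X|^2$. By Poincar\'e's inequality, there is $z_0\in\R^3$ such that:
$$\int_\Omega|(Q_0-\Id)\bar y+z_0|^2\le C\int_\Omega|X|^2+|u|^2.$$
The left hand side controls $|Q_0-\Id|^2$. Hence $\int|H-\Id|^2\le C\int|X|^2+|u|^2$, where $C$ depends only on $\Omega$.
For $\epsilon_0$ small, this bound, (\ref{Lam}) and (\ref{Lam2}) prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Apply Lemma \ref{gard} to the generating deformations $y_k(t)$, and add the kinetic terms:
$$c\fint|\dot y_k-\dot{\bar y}|^2+\Psi(\nabla y_k,\bar F)\le
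\fint\tfrac12|\dot y_k-\phi(t,y_k)|^2+W(\nabla y_k|\bar F)+C\fint|y_k-\bar y|^2.$$
We multiply by an arbitrary bounded $\theta(t)\ge0$ and use Lemma \ref{lsc}. The first integrand on the right
differs from $e$ by a function of linear growth. By (\ref{psi}), the integrand on the left is at least $c'e-C$ with $c'>0$.
Therefore:
\begin{equation}\label{coer}
c\,\mathcal F(t)\le\mathcal R(t)+C\fint_\Omega|y(t)-\bar y(t)|^2\qquad\mbox{for a.e. }t.
\end{equation}
Lemma \ref{rel} and Gronwall's inequality now give $\mathcal F\le C\mathcal F_0$.
\end{proof}

\section{Derivation of the membrane equation}

In this section we prove Theorem \ref{thC}. The fields $\bar y,\bar F,\bar S$ are regarded as functions on $\Omega^h$
independent of $x_3$. All constants are independent of $h$.

\medskip

{\bf 1.} Extend $\bar y$ and $\bar b$ smoothly to a neighborhood of $\bar\omega$, keeping $\bar F\in\mathcal M$ by
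rescaling $\bar b$. Let $Y(t,x',s)=\bar y+\sigma\bar b$, where $\sigma=s$ in the compressible case. In the
incompressible case, following \cite{CD}, we define $\sigma(t,x',s)=s+O(s^2)$ by:
$$\int_0^\sigma\det\big[\partial_1\bar y+r\partial_1\bar b,\ \partial_2\bar y+r\partial_2\bar b,\ \bar b\big]~\mathrm dr=s,$$
so that $\det\nabla Y=1$. The maps $Y(t)$ embed a fixed small neighborhood $U$ of $\bar\omega\times\{0\}$, which we
choose with smooth connected boundary. Since $\nabla Y=\bar F$ at $s=0$, Lemma \ref{ext} provides a
field $\phi$ satisfying (\ref{jet}). We define $\mathcal R$ with this $\phi$. Inequality (\ref{coer}) then follows
directly from (\ref{taut}).

\medskip

{\bf 2.} The field $\phi$ vanishes on the fixed curve $\gamma=\bar y(t,\partial\omega)$, but not necessarily on
$y_0^h(\Gamma^h)$. The latter set lies within distance $Ch$ from $\gamma$. Let $\chi^h$ be a cutoff at scale
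$h$, equal to $1$ near that set and supported within distance $C_1h$ from $\gamma$.

In the compressible case put $\psi^h=\chi^h\phi$. In the incompressible case, the homotopy formula for
the retraction of a tubular neighborhood onto $\gamma$ gives $\phi=\curl A$ near $\gamma$, with $A$ smooth.
Because $\phi=0$ on $\gamma$, this $A$ vanishes there together with its gradient. We put
$\psi^h=\curl(\chi^hA)$. In both cases $\phi-\psi^h$ is admissible in (\ref{mom}), and:
$$|\psi^h|+|\partial_t\psi^h|\le Ch,\qquad|\nabla\psi^h|\le C.$$

Let $\mathcal N(t)=\{x\in\Omega^h;~\dist(y^h(t,x),\gamma)\le C_1h\}$. We claim that:
\begin{equation}\label{layer}
|\mathcal N(t)|\le C\big(h+\mathcal F^h(t)\big)|\Omega^h|.
\end{equation}
Indeed, $\rho=(|y^h-\bar y|-Ch)_+$ vanishes on $\Gamma^h$. Put $\delta=\dist(x',\partial\omega)$, and note that
$\dist(\bar y,\gamma)\ge c\delta$. Hence $\rho\ge c\delta/2$ on $\mathcal N\cap\{\delta\ge C_2h\}$, if $C_2$ is large.
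Hardy's inequality on each horizontal section gives
$\fint\rho^2/\delta^2\le C\fint|\nabla_{x'}(y^h-\bar y)|^2\le C\mathcal F^h$, which proves (\ref{layer}).

\medskip

{\bf 3.} We now follow the proof of Lemma \ref{rel}. Although $\bar F\ne\nabla\bar y$, these matrices differ only in
the third column. That column is irrelevant when paired with $\bar S$ or $\dot{\bar S}$, since $\bar Se_3=0$.
For the same reason, the faces $x_3=\pm h/2$ give no boundary terms. The pointwise bounds on $r_1$ and $r_2$ use only
(\ref{jet}), so they are unchanged. Two kinds of errors appear.

First, (\ref{split}) and (\ref{last}) acquire boundary terms on $\Gamma^h$. They are $O(h)$, because there
$|y^h-\bar y|+|\phi(t,y^h)|\le Ch$ and $\dot{\bar y}=0$.

Second, (\ref{mom}) is applied to $\phi-\psi^h$. The terms containing $\psi^h$ or $\partial_t\psi^h$ are bounded by
$Ch(1+\mathcal F^h_0+\mathcal F^h(t)+\int_0^t\mathcal F^h)$. By (\ref{psi}) and (\ref{layer}), the term containing
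$\nabla\psi^h$ is bounded, at each time, by:
$$\frac C{|\Omega^h|}\int_{\mathcal N}\big(1+\langle\nu^h,|V-\dot{\bar y}|^2+\Psi\rangle\big)\le C(h+\mathcal F^h).$$
Together with (\ref{coer}), these estimates give, for small $h$:
$$\mathcal F^h(t)\le C(\mathcal F_0^h+h)+C\int_0^t\mathcal F^h.$$
Gronwall's inequality concludes the proof. \qed

\section{Derivation of the von K\'arm\'an equations}

In this section we prove Theorem \ref{thD}.

\medskip

{\bf 1.} By (\ref{en}), $\sup I^h\le Ch^4+Ch^2(\sup I^h)^{1/2}$, where the suprema are essential suprema over $(0,T/h)$.
Thus $I^h\le Ch^4$. Extend all deformations by the identity to $\R^2\times(-\frac h2,\frac h2)$, and divide
this slab into cubes $Q$ of side $h$. By (v) and the rigidity estimate, the generating deformations satisfy:
$$\int_Q\Big|\nabla y_k-\fint_Q\nabla y_k\Big|^2\le C\int_QW(\nabla y_k).$$
For a.e. $t$, the averages $\fint_Q\nabla y_k$ converge to $\fint_Q\nabla y^h$. We sum over $Q$ and pass to the limit
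$k\to\infty$ against nonnegative functions of time. Since the barycenter minimizes the mean square deviation, we obtain:
$$\fint_{\Omega^h}\langle\nu^h,|F-\nabla y^h|^2\rangle\le Ch^4,\qquad\mbox{and hence}\qquad
\fint_{\Omega^h}\dist^2(\nabla y^h,SO(3))\le Ch^4.$$

From now on, $t\in(0,T)$ is the slow time and $x\in\Omega^1$ is the rescaled variable. We write
$F^h=[\partial_1y^h,\partial_2y^h,h^{-1}\partial_3y^h]$, and we abbreviate $L^\infty(0,T;X)$ to $L^\infty X$.
As in \cite[Theorem 6]{FJM2}, mollify $\int F^h\,\mathrm dx_3$ at scale $h$ and project it onto $SO(3)$.
This gives measurable rotations $R^h(t,x')$, equal to $\Id$ outside a fixed ball, such that:
$$F^h=R^h(\Id+h^2G^h),\qquad R^h=\Id+hA^h,\qquad\|G^h\|_{L^\infty L^2}+\|A^h\|_{L^\infty W^{1,2}}\le C.$$
In particular:
\begin{equation}\label{close}
\int_{\Omega^1}\langle\nu^h,|F-R^h|^2\rangle\le Ch^4,\qquad\|y^h-(x',0)\|_{L^\infty W^{1,2}}\le Ch.
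\end{equation}

\medskip

{\bf 2.} Averaging $F^h$ in $x_3$ and using $\sym A^h=-\frac h2(A^h)^TA^h$, we find:
\begin{equation}\label{ave}
\begin{split}
&\nabla v^h=(A^h_{31},A^h_{32})+O(h),\qquad h\nabla w^h=(A^h)''+O(h)\qquad\mbox{in }L^\infty L^2,\\
&\sym\nabla w^h=-\tfrac12\big((A^h)^TA^h\big)''+\sym\int_{-1/2}^{1/2}(R^hG^h)''~\mathrm dx_3.
\end{split}
\end{equation}
By Korn's inequality, $w^h$ is bounded in $L^\infty W_0^{1,2}$. The kinetic energy bounds
$U^h=h^{-1}\partial_ty^h$ in $L^\infty L^2$, and $\partial_tv^h=\int U_3^h\,\mathrm dx_3$. Along a subsequence, we therefore have
$v^h\to v$ in $\mathcal C([0,T];L^2)$, $w^h\overset*\rightharpoonup w$ and $G^h\overset*\rightharpoonup G$.

By (\ref{ave}), $A^h\to e_3\otimes\nabla v-\nabla v\otimes e_3$ in $L^\infty W^{-1,2}$. Interpolation with the
$L^\infty W^{1,2}$ bound gives convergence in $L^\infty L^q$ for all $q<\infty$. As $v$ vanishes outside $\omega$,
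assertions (1) and (2) follow. Since $\partial_3(y_3^h/h)-1=F^h_{33}-1=O(h)$, we also get:
\begin{equation}\label{y3}
y_3^h/h\to x_3+v\qquad\mbox{in }L^\infty L^2.
\end{equation}
For $\alpha=1,2$ we have $\partial_3(R^hG^he_\alpha)=\partial_\alpha(A^he_3+hR^hG^he_3)$. Passing to the limit in this
identity and in (\ref{ave}), we conclude that:
\begin{equation}\label{G}
\sym G''=\sym\nabla w+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v.
\end{equation}
If $\det F=1$, then $|\Tr(R^TF-\Id)|\le C|F-R|^2$ for all $R\in SO(3)$. Averaging with respect to $\nu^h$ and using
(\ref{close}), we see that $\Tr G=0$ in the incompressible case.

\medskip

{\bf 3.} Conditions (i), (ii), (iv) and (v) imply, for all $F\in\mathcal M$ and $R\in SO(3)$:
$$\big|\tau(F)-R\,\mathcal L_3(R^TF-\Id)R^T\big|\le C\big(|F-R|^2+W(F)\big).$$
Hence $\langle\nu^h,\tau\rangle=h^2E^h+O(h^4)$ in $L^\infty L^1$, where $E^h=R^h(\mathcal L_3G^h)(R^h)^T$.
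The fields $E^h$ are symmetric and converge weakly in $L^2$ to $E=\mathcal L_3G$. The terms
$\langle\nu^h,V\otimes V\rangle$ and $D^h$ are also of order $h^4$. With $U_0^h=h^{-2}y_1^h$, inequality (\ref{mom}) becomes:
\begin{equation}\label{star}
\begin{split}
\int_0^T\!\!\int_{\Omega^1}E^h:\nabla\phi(t,y^h)={}&h\int_0^T\!\!\int_{\Omega^1}U^h\cdot\partial_t\phi(t,y^h)+f\phi_3(t,y^h)\\
&+h\int_{\Omega^1}U_0^h\cdot\phi(0,y_0^h)+O\big(h^2\|\nabla\phi\|_{L^\infty}\big).
\end{split}
\end{equation}

\medskip

{\bf 4.} For $\zeta\in\mathcal C_c^\infty((0,T)\times\omega\times\R,\R^2)$, insert into (\ref{star}) the divergence-free field:
$$\phi(t,z)=\big(h\,\partial_3\zeta,\ -h^2(\partial_1\zeta_1+\partial_2\zeta_2)\big)(t,z',z_3/h).$$
Its gradient equals $\partial_3^2\zeta\otimes e_3+O(h)$. By (\ref{close}) and (\ref{y3}), we get in the limit:
$$\int_0^T\!\!\int_{\Omega^1}(E_{13},E_{23})\cdot\partial_3^2\zeta(t,x',x_3+v)=0.$$
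Extend $E$ by zero for $|x_3|>\frac12$. The square integrable functions $E_{\alpha3}(t,x',s-v(t,x'))$ are then affine in
$s\in\R$, so $E_{13}=E_{23}=0$. In the compressible case, the fields $h\zeta_1(t,z',z_3/h)e_3$ give likewise $E_{33}=0$.

These are the optimality conditions for the minimum which defines $\mathcal L_2$. Therefore (see
\cite[Lemma 4.1]{LL} for the incompressible case):
$$\Sigma:=E''-E_{33}\Id_2=\mathcal L_2G''.$$
In view of (\ref{G}):
\begin{equation}\label{res}
\int_{-1/2}^{1/2}\Sigma~\mathrm dx_3=N,\qquad\int_{-1/2}^{1/2}x_3\Sigma~\mathrm dx_3=-\frac1{12}\mathcal L_2\nabla^2v.
\end{equation}

\medskip

{\bf 5.} Let $\eta\in\mathcal C_c^\infty((0,T)\times\omega,\R^2)$ and $\xi\in\mathcal C_c^\infty([0,T)\times\omega)$.
The following fields are divergence-free in $\R^3$ and vanish on $\Gamma^h$:
$$\phi^1=\big(\eta,\ -z_3\dv\eta\big),\qquad\phi^2=\big(-z_3\nabla\xi,\ \xi+\tfrac12z_3^2\Delta\xi\big).$$
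We make them admissible by cutting off their vector potentials outside a ball which contains the unit neighborhood of
$\bar\omega\times\{0\}$.

Using $\phi^1$ in (\ref{star}) gives $\int_0^T\int_{\Omega^1}\Sigma:\nabla\eta=0$. By (\ref{res}), this means that $\dv N=0$.

The second field satisfies, for all $z\in\R^3$:
$$\sym\nabla\phi^2=-z_3\begin{bmatrix}\nabla^2\xi&0\\0&-\Delta\xi\end{bmatrix}+O\big(\dist^2(z,\bar\omega\times\{0\})\big).$$
By (\ref{close}) and the embedding $W^{1,2}\subset L^4$, the remainder evaluated at $z=y^h$ is $O(h^2)$ in $L^2$.
We use $\phi^2/h$ in (\ref{star}), so that the error term there is $O(h)$. The symmetry of $E^h$ and (\ref{y3}) yield:
$$-\int_0^T\!\!\int_{\Omega^1}(x_3+v)\,\Sigma:\nabla^2\xi=\int_0^T\!\!\int_\omega\big(\partial_tv\,\partial_t\xi+f\xi\big)+\int_\omega v_1\xi(0).$$
Testing $\dv N=0$ with $v\nabla\xi$ shows that $-\iint vN:\nabla^2\xi=\iint N:\nabla v\otimes\nabla\xi$. By (\ref{res}),
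the left hand side above therefore equals:
$$\int_0^T\!\!\int_\omega\tfrac1{12}\mathcal L_2\nabla^2v:\nabla^2\xi+N:\nabla v\otimes\nabla\xi.$$
This is the weak form of (\ref{vK}) with initial velocity $v_1$, which proves (3). \qed

\end{document}
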